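\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Oppenheim's fixed point theorem for Banach spaces and Busemann spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}. We give a short proof of Oppenheim's fixed point criterion for groups acting on simplicial complexes. The proof constructs no barycenters. It rests on completeness and on one inequality for midpoints, so reflexivity and uniform convexity can be dropped from the hypotheses.

\section{Introduction}

A spectral gap in the links of a simplicial complex restricts the groups that can act on it. By the criterion of \.{Z}uk \cite{Zuk} and Ballmann--\'{S}wi\c{a}tkowski \cite{BS}, if the gap is large enough, then a group acting properly and cocompactly on the complex fixes a point whenever it acts isometrically on a Hilbert space. Versions for other targets appear in \cite{IN,Bou,Now}.

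Oppenheim \cite[Theorem 3.4]{Opp}, building on Gromov \cite[3.11]{Gro}, gave one criterion covering reflexive Banach spaces, uniformly convex Busemann spaces and a general convex energy. His proof repeatedly moves each value of an equivariant map halfway to the barycenter of its neighbors. Much of the work goes into the existence, uniqueness and equivariance of these barycenters. The simplest later version known to us is that of de Laat and de la Salle \cite[Theorem 4.1]{LS}. It treats discrete groups, Banach spaces and the energy $t^p$. In that setting an approximate barycenter suffices, because it can be averaged over a finite stabilizer.

We prove the full theorem, keeping the halfway step of \cite{Gro,Opp} and the use of approximate minimizers as in \cite{LS}. There are two simplifications.
\begin{enumerate}
\item The midpoint inequality that lowers the energy also lowers the average displacement of a compact group (Lemma \ref{compact}). This takes the place of weak compactness, uniform convexity and linear averaging, and it treats both classes of spaces at once. The statement of the lemma is known through a barycenter construction (Navas \cite{Nav}, Basso \cite[Theorem 1.1]{Bas}). We have not found the direct argument below in the literature.
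\item We sum the energy over ordered triangles instead of edges. The identities relating local and global energies then reduce to the symmetry of a single sum.
\end{enumerate}
In the special case treated in \cite{LS}, where averaging is available, only the second point is a saving.

\medskip
\noindent\textbf{Structure of the paper.} Section 2 fixes the setting and proves the two facts just described. Section 3 proves the criterion and compares its hypotheses with those of \cite{Opp}.

\section{Framework and Preliminaries}

\subsection{General settings}

Let $X$ be a connected simplicial complex of dimension at least $2$ whose vertex links $X_u$ are finite and connected. Let $\Gamma$ be a locally compact unimodular group of automorphisms of $X$. We assume that the action is cocompact and proper, so vertex stabilizers are compact and open.

Write $\Sigma(k)$ and $\Sigma_u(k)$ for the sets of ordered $k$-simplices of $X$ and of $X_u$, and $\Sigma(k,\Gamma)$ for a finite set of representatives of the orbits in $\Sigma(k)$. The stabilizer of an ordered simplex $\sigma$ is $\Gamma_\sigma$. By unimodularity, its Haar measure $|\Gamma_\sigma|$ depends only on the orbit of $\sigma$.

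Fix a \emph{weight} $m$. This is a positive $\Gamma$-invariant function on $\Sigma(1)\cup\Sigma(2)$, independent of the order of the vertices, such that for some constant $C(m)>0$
\[
\sum_{w\,:\,(u,v,w)\in\Sigma(2)} m(u,v,w)=C(m)\,m(u,v)\qquad\text{for all }(u,v)\in\Sigma(1).
\]
In particular, every edge lies in a triangle. For a $\Gamma$-invariant function $F=F(u,v,w)$ on $\Sigma(2)$, put
\[
\langle F\rangle=\sum_{\sigma\in\Sigma(2,\Gamma)}\frac{m(\sigma)}{|\Gamma_\sigma|}\,F(\sigma).
\]
The next statement is a form of the standard double counting \cite[Lemma 1.3]{BS}.

\begin{proposition}\label{count}
The number $\langle F\rangle$ does not change when the three arguments of $F$ are permuted, and
\[
\langle F\rangle=\sum_{u\in\Sigma(0,\Gamma)}\frac{1}{|\Gamma_u|}\sum_{(v,w)\in\Sigma_u(1)}m(u,v,w)\,F(u,v,w).
\]
\end{proposition}

\begin{proof}
Reordering the vertices permutes the orbits in $\Sigma(2)$ and changes neither $m(\sigma)$ nor $\Gamma_\sigma$. For the formula, note that the triangles in the orbit of $\sigma$ whose first vertex lies in $\Sigma(0,\Gamma)$ all start at the same vertex $u$. They form one $\Gamma_u$-orbit, of size $|\Gamma_u|/|\Gamma_\sigma|$.
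\end{proof}

\subsection{Banach spaces and Busemann spaces}

Let $(Z,d)$ be a Banach space or a complete Busemann space. In the first case, put $x*y=(x+y)/2$. In the second, $Z$ is uniquely geodesic, $x*y$ denotes the midpoint of $x$ and $y$, and by definition $d(x*z,y*z)\le\frac12 d(x,y)$. In both cases $x*x=x$ and $x*y=y*x$, and the triangle inequality through $x'*y$ gives
\begin{equation}\label{mid}
d(x*y,\,x'*y')\le\tfrac12 d(x,x')+\tfrac12 d(y,y').
\end{equation}
Surjective isometries preserve $*$. This follows from uniqueness of geodesics, or from the Mazur--Ulam theorem that a surjective isometry of a real normed space is affine. Apart from completeness, we use nothing else about $Z$. We call a subset \emph{convex} if it is closed under $*$. By \eqref{mid}, balls are convex.

Fix an isometric action $\rho$ of $\Gamma$ on $Z$, and write $\gamma z$ for $\rho(\gamma)z$. As usual, actions are taken to be continuous. This is no restriction if $\Gamma$ is discrete, and Remark \ref{discont} deals with discontinuous actions.

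\begin{lemma}\label{compact}
Let $K$ be a compact subgroup of $\Gamma$. Every nonempty closed convex $K$-invariant set $B\subset Z$ contains a point fixed by $K$.
\end{lemma}

\begin{proof}
Put $r(x)=\max_{h\in K}d(x,hx)$. Given $x\in B$ with $r(x)>0$, we find $z\in B$ with $d(x,z)\le r(x)$ and $r(z)\le r(x)/2$. Repeating this step gives a Cauchy sequence in $B$ whose limit is fixed.

Let $H\subset B$ be the smallest convex set containing the orbit $Kx$. It is $K$-invariant and lies within distance $r(x)$ of $x$. Put $\varepsilon=r(x)/6$. Since $Kx$ is compact, the identity has an open neighborhood $U\subset K$ such that $d(z,hz)\le\varepsilon$ for all $h\in U$ and $z\in Kx$. By \eqref{mid}, this bound extends to all $z\in H$.

Let $\mu$ be the Haar probability measure of $K$, and put $D(z)=\int d(z,hz)\,d\mu(h)$. For $z\in H$ and $g\in K$, the point $y=gz*z\in H$ satisfies $hy=hz*hgz$. Hence
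\[
d(y,hy)\le\tfrac12 d(gz,hz)+\tfrac12 d(z,hgz)\qquad\text{for all }h\in K.
\]
The right side has integral $D(z)$, because $\mu$ is bi-invariant. For $h\in U$, the left side is at most $\varepsilon$ and the right side is at least $d(z,gz)-\varepsilon$. Therefore
\[
D(z)-D(y)\ge\mu(U)\bigl(d(z,gz)-2\varepsilon\bigr).
\]
Now choose $z\in H$ with $D(z)\le\inf_H D+\mu(U)\varepsilon$. Then $d(z,gz)\le3\varepsilon=r(x)/2$ for every $g\in K$.
\end{proof}

\section{Fixed point criterion via links}

Let $f:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $f(0)=0$. Such an $f$ is a homeomorphism. Assume that
\[
\sum_{k\ge1}f^{-1}(A\kappa^k)<\infty\qquad\text{for all }A\ge0\text{ and }0\le\kappa<1.
\]
Put $c(x,y)=f(d(x,y))$. Since $f$ is convex and increasing, \eqref{mid} also holds with $c$ in place of $d$.

For a vertex $u$, let $\lambda_u$ be the supremum of the numbers $t$ such that every map $\phi:\Sigma_u(0)\to Z$ satisfies
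\[
t\,\inf_{\xi\in Z}\sum_{v\in\Sigma_u(0)}m(u,v)\,c(\xi,\phi(v))\ \le\ \frac12\sum_{(v,w)\in\Sigma_u(1)}m(u,v,w)\,c(\phi(v),\phi(w)),
\]
and let $\lambda=\min_u\lambda_u$. These are the constants of \cite{Opp}, where the infimum is written as the value at a minimizer.

For equivariant maps $\phi,\psi:\Sigma(0)\to Z$, the pointwise midpoint $\phi*\psi$ is again equivariant. We define
\[
E(\psi,\phi)=\bigl\langle c(\psi(u),\phi(v))\bigr\rangle,\qquad E(\phi)=E(\phi,\phi).
\]

\begin{proposition}\label{step}
Let $0<\kappa<1$ and suppose that $\lambda>C(m)/(2\kappa)$. For every equivariant $\phi$ there is an equivariant $\psi$ with
\[
E(\phi*\psi)\le E(\psi,\phi)\le\kappa E(\phi).
\]
\end{proposition}

\begin{proof}
For $u\in\Sigma(0,\Gamma)$, let $B_u$ be the set of $\xi\in Z$ such that
\[
\sum_{(v,w)\in\Sigma_u(1)}m(u,v,w)\,c(\xi,\phi(v))\ \le\ \kappa\sum_{(v,w)\in\Sigma_u(1)}m(u,v,w)\,c(\phi(v),\phi(w)).
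\]
This set is closed, convex and $\Gamma_u$-invariant. The left side equals $C(m)\sum_v m(u,v)\,c(\xi,\phi(v))$. So if the right side is positive, the strict inequality $\lambda_u>C(m)/(2\kappa)$ shows that $B_u$ is nonempty. If the right side is zero, then $\phi$ is constant on $X_u$ and its value lies in $B_u$.

By Lemma \ref{compact}, we can choose a $\Gamma_u$-fixed point $\psi(u)\in B_u$ for each such $u$. The formula $\psi(\gamma u)=\gamma\psi(u)$ then defines an equivariant map. Summing over $u$ and using both parts of Proposition \ref{count}, we get
\[
E(\psi,\phi)\le\kappa\,\bigl\langle c(\phi(v),\phi(w))\bigr\rangle=\kappa E(\phi).
\]
Next apply \eqref{mid}, with $c$ in place of $d$, to the points $\psi(u)*\phi(u)$ and $\phi(v)*\psi(v)$. This gives
\[
E(\phi*\psi)\le\tfrac12\bigl\langle c(\psi(u),\phi(v))\bigr\rangle+\tfrac12\bigl\langle c(\phi(u),\psi(v))\bigr\rangle=E(\psi,\phi),
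\]
where the equality comes from exchanging $u$ and $v$ in the second term.
\end{proof}

\begin{theorem}\label{main}
Let $Z$ be a Banach space or a complete Busemann space. If $\lambda>C(m)/2$, then every continuous isometric action of $\Gamma$ on $Z$ has a fixed point.
\end{theorem}

\begin{proof}
Choose $\kappa$ as in Proposition \ref{step}. By Lemma \ref{compact} with $B=Z$, each vertex stabilizer fixes a point, so there is an equivariant map $\phi_0$. Define $\phi_{k+1}=\phi_k*\psi_k$, where $\psi_k$ is the map that the proposition gives for $\phi_k$. Then $E(\phi_k)$ and $E(\psi_k,\phi_k)$ are both at most $\kappa^kE(\phi_0)$.

Put $A=E(\phi_0)\max_{\sigma\in\Sigma(2,\Gamma)}|\Gamma_\sigma|/m(\sigma)$ and $\varepsilon_k=f^{-1}(A\kappa^k)$. Every edge $(u,v)$ lies in a triangle and so contributes a term to each of these energies. Hence
\[
d(\phi_k(u),\phi_k(v))\le\varepsilon_k,\qquad d(\psi_k(u),\phi_k(v))\le\varepsilon_k,
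\]
and therefore
\[
d(\phi_{k+1}(u),\phi_k(u))\le\tfrac12\,d(\psi_k(u),\phi_k(u))\le\varepsilon_k.
\]
Since $\sum_k\varepsilon_k<\infty$, the maps $\phi_k$ converge to an equivariant map that takes equal values at the two ends of every edge. As $X$ is connected, this map is constant, and its value is fixed by $\Gamma$.
\end{proof}

\begin{remark}
The theorem in \cite{Opp} assumes in addition that $f$ is strictly convex and that $Z$ is a reflexive Banach space or a uniformly convex Busemann space. Avoiding barycenters also closes a gap in the arXiv version of that proof, since in a reflexive space they need not be unique. For example, in $\mathbb R^2$ with the maximum norm, every point $(0,s)$ with $|s|\le1$ minimizes $c(\,\cdot\,,(1,0))+c(\,\cdot\,,(-1,0))$.
\end{remark}

\begin{remark}\label{discont}
Continuity of $\rho$ is not mentioned in \cite{Opp}, but the proof there starts from an equivariant map. It thus presupposes that vertex stabilizers have bounded orbits in $Z$, which is also necessary for the conclusion. For the two classes of spaces in \cite{Opp}, Theorem \ref{main} holds under this assumption alone.

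Indeed, continuity was used only in Lemma \ref{compact}, and classical arguments give that lemma for any group $K$ with bounded orbits. Fix $x\in B$ and consider the $K$-invariant function $R(y)=\sup_{h\in K}d(y,hx)$ on $B$.

If $Z$ is reflexive, the set $\{y\in B:R(y)\le R(x)\}$ is nonempty, convex, invariant and weakly compact. By Ryll-Nardzewski's theorem \cite{RN}, a group of affine isometries preserving such a set fixes one of its points.

If $Z$ is uniformly convex with modulus $\theta$, then $R(y),R(y')\le s$ and $d(y,y')\ge\varepsilon s$ imply $R(y*y')\le(1-\theta(\varepsilon))s$. So every minimizing sequence for $R$ is Cauchy. Hence $R$ has a unique minimizer in $B$, and $K$ fixes it.
\end{remark}

\begin{thebibliography}{Now}

\bibitem[BS]{BS} W. Ballmann and J. \'{S}wi\c{a}tkowski, \emph{On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell complexes}, Geom. Funct. Anal. 7 (1997), 615--645.

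\bibitem[Bas]{Bas} G. Basso, \emph{Fixed point theorems for metric spaces with a conical geodesic bicombing}, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1509.01691.

\bibitem[Bou]{Bou} M. Bourdon, \emph{Un th\'eor\`eme de point fixe sur les espaces $L^p$}, Publ. Mat. 56 (2012), 375--392.

\bibitem[Gro]{Gro} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. 13 (2003), 73--146.

\bibitem[IN]{IN} H. Izeki and S. Nayatani, \emph{Combinatorial harmonic maps and discrete-group actions on Hadamard spaces}, Geom. Dedicata 114 (2005), 147--188.

\bibitem[LS]{LS} T. de Laat and M. de la Salle, \emph{Banach space actions and $L^2$-spectral gap}, Anal. PDE 14 (2021), 45--76; arXiv:1705.03296.

\bibitem[Nav]{Nav} A. Navas, \emph{An $L^1$ ergodic theorem with values in a non-positively curved space via a canonical barycenter map}, Ergodic Theory Dynam. Systems 33 (2013), 609--623.

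\bibitem[Now]{Now} P. W. Nowak, \emph{Poincar\'e inequalities and rigidity for actions on Banach spaces}, J. Eur. Math. Soc. 17 (2015), 689--709.

\bibitem[Opp]{Opp} I. Oppenheim, \emph{Fixed point theorem for reflexive Banach spaces and uniformly convex non positively curved metric spaces}, Math. Z. 278 (2014), 649--661. Numbering follows arXiv:1209.5971.

\bibitem[RN]{RN} C. Ryll-Nardzewski, \emph{On fixed points of semigroups of endomorphisms of linear spaces}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol. II, Part 1 (1967), 55--61.

\bibitem[Zuk]{Zuk} A. \.{Z}uk, \emph{La propri\'et\'e (T) de Kazhdan pour les groupes agissant sur les poly\`edres}, C. R. Acad. Sci. Paris S\'er. I Math. 323 (1996), 453--458.

\end{thebibliography}

\end{document}
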